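\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\PGL}{PGL}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}
\title{Cross-ratio degrees and global rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N10, 14H10, 52C25, 05C65}

\begin{abstract}
When does a list of cross-ratios determine $n$ general points of $\P^1$ up to M\"obius transformation? We prove that a $4$-uniform hypergraph whose cross-ratio matroid is connected, and which has no separating set of four vertices, determines the points uniquely, with exactly two families of exceptions: doubled graphs and quadrangulations of the sphere. Their smallest members are the configurations of the bundle theorem and of Miquel's theorem. As a consequence, the number of solutions of every overdetermined cross-ratio problem is an explicit product of ordinary cross-ratio degrees and a power of two.
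\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overdetermined cross-ratio problems and main result}
Let $V$ be a set of $n$ labels, and let $M_{0,V}$ be the moduli space of distinct points of $\P^1$ labeled by $V$. Each $4$-element set $e\subseteq V$ has a cross-ratio $\lambda_e\in\C(M_{0,V})$; the ordering of $e$ will not matter. A $4$-uniform hypergraph $\T$ on $V$ thus gives a map $\CR_\T=(\lambda_e)_{e\in\T}$. We call $\T$ \emph{rigid} if this map is generically finite onto its image, and then set
$$d_\T=[\C(M_{0,V}):\C(\lambda_e:e\in\T)].$$
This is the number of configurations that $\T$ cannot distinguish from a given general one. When $\T$ has $n-3$ edges, it is Silversmith's \emph{cross-ratio degree} \cite{Sil22}. Silversmith asked how this number reflects the structure of $\T$, and bounded it by a number of perfect matchings. We allow any number of edges, and determine exactly which solutions survive the additional constraints.

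We identify a hypergraph with its edge set, and write $V(F)$ for the union of a set $F$ of edges. Our starting point is the following theorem of Jord\'an and Kaszanitzky \cite[Thm.~3.3]{JK}; see also \cite[Thm.~A]{BELL}.
\begin{equation}\label{eq:JK}
(\lambda_e)_{e\in E}\text{ are algebraically independent}\iff |F|\le|V(F)|-3\ \text{ for all }\emptyset\ne F\subseteq E.
\end{equation}
A \emph{circuit} is a minimal dependent set of edges, and $\T$ is \emph{connected} if any two of its edges lie in a circuit contained in $\T$. A \emph{separation} of $\T$ is a cover of $V(\T)$ by proper subsets $V_1,V_2$ with $|V_1\cap V_2|=4$, such that every edge lies in $V_1$ or $V_2$. Its \emph{separator} is $V_1\cap V_2$. We call $\T$ \emph{indecomposable} if it is connected and has no separation.

We say that $\T$ is \emph{doubled} if some fixed-point-free involution of $V(\T)$ preserves every edge. We say that $\T$ is a \emph{quadrangulation} if its edges are the faces of a simple quadrangulation of the sphere with at least six vertices.

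\begin{thm}\label{thm:main}
Let $\T$ be a connected $4$-uniform hypergraph with at least two edges.
\begin{enumerate}
\item If $\T$ is indecomposable, then $d_\T=1$ unless $\T$ is doubled or a quadrangulation. In the first case $d_\T=2$. In the second case $d_\T=d_{\T-f}\ge2$ for every face $f$.
\item If $(V_1,V_2)$ is a separation, then $d_\T=d_{\T_1}d_{\T_2}$, where $\T_i$ is the connected hypergraph consisting of the separator and the edges contained in $V_i$.
\end{enumerate}
\end{thm}

In Section \ref{sec:reform} we restate this as a theorem on points and circles (Theorem \ref{thm:pair}). Its proof has three steps. First, we study the curves cut out by $n-4$ cross-ratios, and show that a point which stays fixed relative to two moving parts severely restricts the boundary of such a curve (Lemma \ref{lem:collapse}). Second, given two solutions and a vertex of degree three, we construct a surface in $(\P^1)^3$ that is swept out twice by curves of multidegree $(1,1,1)$. Either the curves are lines in a plane, which produces a quadrangulation (Section \ref{sec:plane}), or they form two pencils, which produces an involution (Section \ref{sec:pencils}). Third, we pass from circuits to all connected hypergraphs. Section \ref{sec:consequences} treats arbitrary rigid hypergraphs.

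\subsection{The exceptional families and earlier work}

\subsubsection{Doubled graphs}
Given a graph, replace each vertex $a$ by two vertices $a,a'$ and each edge $ab$ by $\{a,a',b,b'\}$. Exchanging every $a$ with $a'$ preserves all these cross-ratios. Gallet, Grasegger and Schicho \cite{GGS} used this construction to count realizations of graphs on the complex sphere, where the exchange is a reflection.

The doubled hypergraph is indecomposable exactly when the graph is $3$-connected and its planar rigidity matroid is connected. So the doubled case of Theorem \ref{thm:main} is the spherical form of the global rigidity theorem of Connelly \cite{Con} and Jackson--Jord\'an \cite{JJ}; see \cite{JO} for complex realization counts. That theorem is the closest earlier result. We do not use it, but the plan of inducting at a vertex of degree three in a circuit comes from \cite{BJ,JJ}. A general framework for global rigidity of hypergraphs is developed in \cite{CMNT}.

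\begin{ex}
The double of $K_4$ has eight vertices and six edges. It is the configuration of the bundle theorem, and has degree $2$.
\end{ex}

\subsubsection{Quadrangulations}
Color the vertices of a quadrangulation alternately black and white, and list each face counterclockwise as $(a,b,c,d)$ with $a$ black. Each side cancels in the product
\begin{equation}\label{eq:miquel}
\prod_{(a,b,c,d)}\frac{(z_a-z_b)(z_c-z_d)}{(z_c-z_b)(z_a-z_d)}=1,
\end{equation}
so the last face carries no information. Fomin and Pylyavskyy \cite[\S11]{FP} derive incidence theorems for circles from such identities. Theorem \ref{thm:main} is a converse for generic configurations. Spheres are also responsible for coincidences among hypertree divisors \cite{CT} and among on-shell forms \cite{LOST}.

\begin{ex}\label{ex:cube}
The cube, with faces $1234$, $1265$, $2376$, $3487$, $4158$, $5678$, is the configuration of Miquel's theorem. Goldner's recursion \cite{Gol} gives degree $2$ for the first five faces. Both solutions have the same cross-ratio on $5678$. By Theorem \ref{thm:main}, each of the other $64$ cross-ratios distinguishes them.
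\end{ex}

\subsubsection{Hypergraphs with $n-3$ edges}
For these, there are recursions \cite{Gol,GGS,BELL}, upper bounds \cite{Sil22,BELL}, and formulas for special families \cite{CT,Sil24}. We borrow two ideas from this work: the product structure of the boundary of $\Mbar_{0,n}$, which underlies the recursions, and Silversmith's description of solutions as curves of multidegree $(1,\dots,1)$.

\section{Reformulation as an incidence problem}\label{sec:reform}

We write $U+x$ and $U-x$ for adding and removing an element, and $E[U]$ for the edges of $E$ contained in $U$. An independent set $F$ is \emph{tight} if $|F|=|V(F)|-3$. By \eqref{eq:JK}, tight sets, circuits and connected hypergraphs are rigid on their vertex sets. In particular, adding a $4$-subset of $V(E)$ to an indecomposable $E$ leaves it indecomposable. Call an indecomposable circuit \emph{special} if it is doubled or a quadrangulation.

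\begin{lem}\label{lem:comb}
\begin{enumerate}
\item A circuit $C$ has $|V(C)|-2$ edges and minimum degree at least $2$. Suppose $C=F_1\sqcup F_2$, where the $F_i$ are nonempty and $h=V(F_1)\cap V(F_2)$ has at most four elements. Then $|h|=4$, each $F_i$ is tight, and either $F_i=\{h\}$ or $F_i+h$ is a circuit.
\item In an indecomposable quadrangulation, the tight sets are the single faces and their complements. There are at least six faces, and two faces meet in at most a vertex or a side. It is a circuit, and is not doubled.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows by counting from \eqref{eq:JK}. For (2), every $4$-cycle bounds a face, since otherwise it is a separator. Let $F$ be a nonempty proper set of faces, and let $\ell_1,\ell_2,\ldots\ge4$ be the boundary lengths of the other regions of the plane graph formed by their sides. Euler's formula gives $|V(F)|-3-|F|\ge\sum(\ell_i/2-1)-1\ge0$, with equality only if $F$ is one side of a $4$-cycle. This describes the tight sets.

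Hence no two faces share three vertices. Two faces sharing a diagonal would give a $4$-cycle, and so a face, sharing three vertices with one of them. Thus all degrees are at least $3$, there are at least six faces, and two vertices lie on at most two common faces. The last fact excludes doubling.
\end{proof}

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $\C$. For a configuration $z\in\P^1(\Omega)^V$ and $U\subseteq V$, the \emph{shape} of $U$ is the point $[z_U]\in M_{0,U}(\Omega)$. A \emph{pair} $(z,w)$ consists of two configurations whose shapes are each generic over $\C$; they need not be independent.

Call the graph of a M\"obius transformation a \emph{circle}. A set $U$ is \emph{cocircular} if the points $(z_x,w_x)$, $x\in U$, lie on a circle, that is, if $[z_U]=[w_U]$. Let $E(z,w)$ be the hypergraph of cocircular $4$-sets. A set $U$ with $|U|\ge6$ is \emph{reflected} if $[w_U]=[z_U\circ\sigma]$ for a fixed-point-free involution $\sigma$ of $U$.

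The cocircular $4$-subsets of a reflected set are exactly the $\sigma$-invariant ones. Two cocircular sets sharing three vertices have cocircular union. Two reflected sets sharing five vertices have reflected union, since comparing cross-ratios shows that the involutions agree on the intersection. The three $4$-sets formed from three disjoint pairs make a \emph{hexagon}. A hexagon has degree $2$ \cite[Ex.~1.3]{Sil22}, so if it lies in $E(z,w)$, its vertex set is cocircular or reflected.

\begin{thm}\label{thm:pair}
Let $(z,w)$ be a pair, and let $E\subseteq E(z,w)$ be connected.
\begin{enumerate}
\item[(a)] Every separator of $E$ is cocircular.
\item[(b)] If $E$ is indecomposable, then $V(E)$ is cocircular, or $V(E)$ is reflected, or $E$ is a quadrangulation.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:pair}]
For generic $z$, the degree $d_\T$ counts the shapes $[w]$ with $\CR_\T(w)=\CR_\T(z)$, and these are all generic. So (b) gives $d_\T=1$ outside the two families. In the doubled case the involution is unique, since its orbits are intersections of edges. Thus $d_\T=2$.

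For a quadrangulation, \eqref{eq:miquel} gives $d_\T=d_{\T-f}$. Let $h\ne f$ be a face. By Lemma \ref{lem:comb}, $\T-f-h$ stays independent when the ends of either diagonal of $h$ are identified. So two boundary divisors of $\Mbar_{0,V}$ dominate the same boundary divisor of $(\P^1)^{\T-f}$, and $d_{\T-f}\ge2$.

In (2), the $\T_i$ are connected by Lemma \ref{lem:comb}(1). By (a), adding the separator $h$ to $\T$ does not change $d_\T$. The formula follows because $M_{0,V}$ is birational to $M_{0,V_1}\times_{M_{0,h}}M_{0,V_2}$.
\end{proof}

\begin{lem}\label{lem:two}
Suppose $[w_U]$ is algebraic over $[z_U]$. Let $t,t'\subseteq U$ be triples and $x\notin U$. If $t+x$ and $t'+x$ are cocircular, so is their union.
\end{lem}
\begin{proof}
Normalize three points of $U$ in both configurations. The two M\"obius transformations are algebraic over $z_U$ and agree at the transcendental point $z_x$.
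\end{proof}

\section{Curves of configurations}\label{sec:curves}

\subsection{Bodies and splits}
Let $N$ be an independent hypergraph on $V$, possibly with isolated vertices. A set $U\subseteq V$ is \emph{rigid} if its shape is algebraic over the cross-ratios of $N$. The \emph{bodies} are the maximal rigid sets. Each is a triple or the vertex set of a tight subset of $N$, and two bodies share at most two vertices. The \emph{slack} $|U|-3-|N[U]|$ is submodular in $U$, and is positive if $U$ is not rigid. The shapes of the bodies are algebraically independent, so
$$\pi:\Mbar_{0,V}\to P=\prod_{T\text{ a body}}\Mbar_{0,T}$$
is surjective. Let $k$ be the algebraic closure of $\C(P)$.

A split $S\sqcup S^c=V$ gives a boundary divisor $B_S=\Mbar_{0,S+*}\times\Mbar_{0,S^c+*}$. A set \emph{lies on} a side if at most one of its vertices is on the other side; that vertex is then replaced by the node $*$. If $\pi(B_S)$ meets the interior of $P$, then every body lies on a side, and $\pi|_{B_S}$ is a product of two maps. We call $S$ \emph{horizontal} if $B_S$ dominates $P$. By \eqref{eq:JK}, a pair of vertices contained in no rigid $4$-set is horizontal.

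The \emph{frame} of a triple is the coordinate $\phi$ on $\P^1$ that puts it at $0,1,\infty$. Two frames have a \emph{relative position} $g=\phi_2\phi_1^{-1}\in\PGL(2)$. This extends to a morphism $g:\Mbar_{0,V}\to\P^3$, and $\det g$ vanishes exactly on the divisors $B_S$ that separate the two triples. Near the generic point of such a divisor, the graph of $g$ has equation
\begin{equation}\label{eq:node}
(\phi_1-\alpha_1)(\phi_2-\alpha_2)=\tau,
\end{equation}
in suitable affine charts, where $\tau$ is a local equation of $B_S$ and $\alpha_i|_{B_S}$ is the position of the node in frame $i$. In particular, $\det g$ vanishes to order one. If the triples lie in bodies with a common vertex $x$, the derivative of $g$ at $x$ has a simple zero or pole along each separating horizontal divisor, according to the side containing $x$. Since $\PGL(2)$ is affine, \emph{any two distinct bodies are separated by a horizontal split.}

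We call $N$ a \emph{mechanism} if $|N|=|V|-4$. Its \emph{curve} $\Gamma$ is the generic fiber of $\pi$ over $k$. It is smooth, and meets the boundary transversally, at generic points of the horizontal divisors. In particular, its boundary points are curves with exactly one node.

\begin{lem}\label{lem:curve}
The curve of a mechanism is irreducible. A unit on $M_{0,V}$ that is constant on $\Gamma$ is a product of units on the spaces $M_{0,T}$, where $T$ ranges over the bodies.
\end{lem}
\begin{proof}
Suppose $\Gamma$ is disconnected. As $P$ is smooth and simply connected, the finite part of the Stein factorization of $\pi$ is branched along a prime divisor $W$. Every horizontal $B_S\to P$ is then branched along $W$. This map is a product, so the bodies on which $W$ depends lie on one side of $S$. As this holds for all horizontal $S$, the divisor $W$ depends on only one body. This is impossible, since forgetful maps are flat with reduced fibers.

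A unit constant on $\Gamma$ therefore lies in $\C(P)$. It suffices to show that each prime divisor $W$ meeting the interior of $P$ is dominated by a divisor of $M_{0,V}$. Suppose only boundary divisors dominate $W$. On each of them, the edges of $N$ contain a unique circuit, and $W$ depends only on bodies containing edges of that circuit. It depends on at least two bodies, and their union is rigid on that divisor. So their relative position has degree zero on the fiber over the generic point of $W$. But $\pi$ is flat there, and the degree on $\Gamma$ is positive.
\end{proof}

\subsection{Virtual pins}
Let $T_1,T_2$ be distinct bodies of a mechanism, with chosen frames and relative position $g$. A \emph{pin} is a point $c=(c_1,c_2)\in(\P^1\times\P^1)(k)$ such that $g(c_1)=c_2$ along $\Gamma$. Each common vertex gives a pin. All other pins are \emph{virtual}; for these, $c_i$ is not the position of a vertex of $T_i$. We treat two situations together.
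\begin{enumerate}
\item[(A)] The bodies $T_1,T_2$ have a virtual pin $c$.
\item[(B)] Three distinct bodies $T_1,T_2,T_3$ share a vertex $o$, placed at $\infty$ in all three frames, so that $\phi_i\phi_j^{-1}$ is affine with slope $u_i/u_j$. Some $c\in\P^2(k)$ satisfies $\sum c_iu_i=0$ along $\Gamma$.
\end{enumerate}
In (B) no $u_i/u_j$ is constant, so all $c_i$ are nonzero. Call the bodies $T_i$ \emph{distinguished}. Let $\A$ consist of them and of all bodies on whose shapes $c$ depends, and restrict to the union $V(\A)$ of these bodies.

\begin{lem}\label{lem:collapse}
\begin{enumerate}
\item The edges in the members of $\A$ form a mechanism on $V(\A)$.
\item If a horizontal split of this mechanism has members of $\A$ on both sides, then one side is $T-u$, where $T\in\A$ and $u\in T$ belongs to another member. All other members lie on the other side. We say that $T$ \emph{collapses}.
\item In (A), at a split separating $T_1$ from $T_2$, we have $\alpha_2=c_2$ if and only if $T_1$ collapses, and $\alpha_1=c_1$ if and only if $T_2$ collapses. Moreover, $c_1,c_2$ are algebraically independent over the shapes of $T_1,T_2$.
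\item In (A), at least three vertices $u\in T_1$ belong to other members of $\A$. If $g(\Gamma)$ is not a line, then $T_1-u$ is horizontal for every such $u$.
\end{enumerate}
\end{lem}
\begin{proof}
Each configuration defines a curve $\gamma$ through $c$: the graph of $g$ in (A), and the line with coefficients $u_i$ in (B). Its conormal direction at $c$ is nonconstant along $\Gamma$. (In (A), $g(\Gamma)$ would otherwise be a line tangent to $\det=0$, contrary to \eqref{eq:node}.) For a covector $\nu$ at $c$, write
$$\langle\nu,dc\rangle=\sum_{T\in\A}\omega_T(\nu),$$
where $\omega_T(\nu)$ involves only differentials of the shape of $T$. If $T$ is not distinguished, $\omega_T$ vanishes in at most one direction.

Let $S$ be a horizontal split for $\A$ with members on both sides; such splits exist. We will choose a \emph{heavy} side and a direction $\nu_S$, and call the other side \emph{light}. Let $\HH$ consist of the heavy distinguished members and the undistinguished members with $\omega_T(\nu_S)\ne0$.

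\emph{Step 1: $\HH$ lies on the heavy side and makes $V(\HH)+*$ rigid there.} There are three cases.

If $S$ separates $T_1,T_2$ in (A), then by \eqref{eq:node} we may assume $\alpha_2=c_2$. Let the side of $T_2$ be heavy, and put $\nu_S=dc_2$. Since $c_2$ is the position of $*$, it is a function on the heavy side. So $\HH$ is heavy and makes $T_2+*$ rigid. All vertices of $T_2$ are heavy, since the pin is virtual.

If $S$ separates, say, $T_1$ from $T_2,T_3$ in (B), the linear relation forces $u_1/u_2=0$ on $B_S$. Hence $o$ is on the side of $T_1$, and $c_2/c_3=-u_3/u_2$ on $B_S$. Let the other side be heavy, and put $\nu_S=d(c_2/c_3)$. Then $\HH$ is heavy and determines $u_3/u_2$ algebraically. So it makes $T_2\cup T_3$ rigid, since this ratio would have a zero or pole at a separating split.

Otherwise all distinguished members lie on one side, which we call heavy. The curve $\gamma_S=\gamma|_{B_S}$ depends only on that side; let $\nu_S$ be its conormal at $c$. Differentiating $c\in\gamma_S$ shows that $\HH$ is heavy. Since $c$ depends on a light member, its locus over the heavy side is all of $\gamma_S$. Its locus over the shapes of $\HH$ has dimension at most one, by the definition of $\HH$. Hence $\gamma_S$ is that locus, and $\HH$ makes the union of the distinguished members rigid.

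In each case, the members of $\HH$ inside the resulting maximal rigid set already determine $c_2$, $c_2/c_3$ or $\gamma_S$ algebraically. So they are all of $\HH$. This rigid set contains $*$, because distinct bodies of $N$ have nonrigid union. Note also that $|\HH|\ge2$.

\emph{Step 2: $\HH$ contains every heavy member.} Let $x\notin V(\HH)$ be a heavy vertex, and put $\partial=\partial/\partial z_x$. Then $\langle\nu_S,\partial c\rangle=0$. If $x$ is not used in a distinguished frame, then $\gamma$ is independent of $z_x$. So $\partial c$ is also killed by the nonconstant conormal of $\gamma$, and $\partial c=0$.

Otherwise $x$ is the one heavy vertex in the frame of the light body $T_1$. Let $\xi,\xi'$ be the other two points of this frame. In (A), the point $\phi_2^{-1}(c_2)$ is independent of $z_x$, and we may order the frame so that $\phi_1(z_x)=1$. In (B), $c_1u_1/c_3u_3$ is independent of $z_x$. Thus $\partial\log c_1$, respectively $\partial\log(c_1/c_3)$, equals
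$$\pm\Bigl(\frac1{z_x-\xi}-\frac1{z_x-\xi'}\Bigr),$$
which vanishes on $B_S$.

So on $B_S$ the point $c$ depends only on the light side and on the shape of $V(\HH)+*$. By Step 1 it does not depend on any heavy member outside $\HH$, and so there are none.

\emph{Step 3: proof of (1) and (2).} By Step 2, the light members are determined by $\nu_S$, and no member is light for two different directions. Two members that are light at $S$ are therefore never separated. So there is exactly one light member $T$. Let $S$ denote the light side.

The family $\HH=\A-T$ is independent and rigid on the heavy side, so
$$|S\cap V(\HH)|=|V(\HH)|-2-\sum_{T'\in\HH}(|T'|-3).$$
This number depends only on $T$. It is at least $2$, since $\HH$ is not rigid in $N$. Let $u$ be the heavy vertex of $T$, or any vertex of $T$ if there is none. Then $T-u$ is also horizontal, so $S\cap V(\HH)\subseteq T-u$. This cannot hold for every $u\in T$. Hence $T$ has a heavy vertex $u$, and $S=T-u$. If $u\notin V(\HH)$, then $T$ itself would be horizontal, which we have just excluded. So $B_S$ is generically finite over the shapes of $\A$, proving (1) and (2).

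\emph{Step 4: proof of (3) and (4).} The first assertion of (3) follows because the heavy side is the only side with several members. The curve $g(\Gamma)$ lies in the plane $g(c_1)=c_2$, which meets $\det=0$ in the lines $\alpha_1=c_1$ and $\alpha_2=c_2$. So $T_1$ collapses at some split $T_1-u$. This side contains two vertices of $V(\HH)$, which lie in distinct undistinguished members $T,T'$. Together with $u$, they are the three vertices required in (4). If $c_1,c_2$ were dependent over the shapes of $T_1,T_2$, then $\omega_T$ and $\omega_{T'}$ would vanish in the same direction, and $T,T'$ would never be separated. This proves (3).

On the curve of $\A$, let $m_T$ count the points where $T$ collapses, and let $m_{T,u}$ count those with side $T-u$. Then $m_{T_1}=\deg g$. For undistinguished $T$, Step 1 shows that all $m_T$ points have the same image under $g$. If $g(\Gamma)$ is not a line, B\'ezout's theorem gives $m_T<m_{T_1}$. In that case also $T_1\cap T_2=\emptyset$, since a second pin would confine $g(\Gamma)$ to a line. For $u\in T_1\cap T$, the derivative at $u$ of the relative position of $T_1,T$ has equally many zeros and poles, so
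$$m_{T_1}-2m_{T_1,u}=m_T-2m_{T,u}.$$
Hence $m_{T_1,u}>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:pair}}\label{sec:proof}

We induct on $n=|V(E)|$, the case $n=4$ being trivial. By Lemma \ref{lem:comb}(2), part (b) has two consequences for an indecomposable subset of $E(z,w)$ on fewer than $n$ vertices. If two of its edges share three vertices, its vertex set is cocircular. If it contains a reflected hexagon, its vertex set is reflected.

\subsection{Chains}
Let $N$ be a mechanism on fewer than $n$ vertices, and let $f_1\ne f_2$ be nonrigid $4$-sets. Then $N+f_1+f_2$ contains a unique circuit, which contains $f_1$ and $f_2$. Whenever this circuit has a separation with $f_1,f_2$ on the same side, replace the other side by the separator. We end with a circuit $C^\circ=N^\circ+f_1+f_2$. Here $N^\circ$ is a mechanism whose edges are rigid in $N$. The curve $\Gamma$ maps onto its curve $\Gamma^\circ$, so a subset of $V(C^\circ)$ is rigid in $N^\circ$ if and only if it is rigid in $N$.

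Cutting along the remaining separations decomposes $C^\circ$ into a \emph{chain} of indecomposable circuits, its \emph{pieces}, leading from $f_1$ to $f_2$. For a piece $R$, let $h_i\in R$ be the edge leading toward $f_i$. Let $A_i\supseteq h_i\cup f_i$ be the vertex set of the part of the chain beyond $h_i$; if $h_i=f_i$, put $A_i=f_i$. Every vertex of $f_1\cap f_2$ lies in $h_1\cap h_2=A_1\cap A_2$.

\begin{lem}\label{lem:chain}
\begin{enumerate}
\item If $R$ is special, the edges in any body of $N^\circ$ all belong to one of the three parts $A_1,R,A_2$.
\item If $N+f_1+f_2\subseteq E(z,w)$, then all pieces lie in $E(z,w)$. A piece whose vertex set is not cocircular is special, its edges lie on distinct circles, and it is reflected if it is doubled.
\item The map $\Gamma^\circ\to\Mbar_{0,f_1\cup f_2}$ is birational onto its image.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F_1,F_R,F_2$ be the edges of a body $U$ in the three parts. As $F_i+h_i$ is independent, $|F_i|\le|U\cap A_i\setminus h_i|$. If $F_R\ne\emptyset$, it follows that equality holds and that $F_R$ is tight on $U\cap V(R)$. Then $F_R$ is doubled or a single face, so $|U\cap h_i|\le2$. Now \eqref{eq:JK} forces $F_i=\emptyset$. If $F_R=\emptyset$, use $|A_1\cap A_2|\le2$.

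Part (2) is the induction hypothesis; if two edges of a piece lie on one circle, adjoin all $4$-subsets of their union. For (3), take two generic points with the same image, and adjoin all $4$-subsets of $f_1\cup f_2$ to $C^\circ$. The result is indecomposable, so $V(C^\circ)$ is cocircular.
\end{proof}

\subsection{The surface at a vertex of degree three}
Until Section \ref{sec:circuits}, let $C\subseteq E(z,w)$ be a circuit on a set $V$ of $n$ vertices. Let $v$ be a vertex of degree three whose edges $t_1+v$, $t_2+v$, $t_3+v$ do not all lie on one circle.

Deleting $v$ and its edges leaves a mechanism $N$. The bodies $T_i\supseteq t_i$ are distinct, by minimality of $C$. For the same reason,
\begin{equation}\label{eq:min}
\text{the only set of slack at most one containing $t_1\cup t_2\cup t_3$ is $V-v$.}
\end{equation}
Let $k\subseteq\Omega$ be the algebraic closure of the field generated by the cross-ratios of $N$, which are the same for $z$ and $w$. Let $\Gamma$ and $\Gamma'$ be the curves of $N$ over $k$ through $[z_{V-v}]$ and $[w_{V-v}]$. They may differ, since a body may have different shapes in $z$ and $w$.

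For each configuration, the frames of $t_1,t_2,t_3$ embed $\P^1$ in $(\P^1)^3$. Denote the coordinates by $\lambda_1,\lambda_2,\lambda_3$. The image of $v$ is the same for $z$ and $w$, and its locus over $k$ is a surface $\Sigma$. Both $\Gamma$ and $\Gamma'$ parametrize families of curves sweeping out $\Sigma$, and the curves of $z$ and $w$ are distinct. An automorphism of $\Omega/\C$ taking $[z]$ to $[w]$ carries the first family to the second, so they have the same numerical invariants.

Choose a resolution of $\Sigma$ on which neither family has base points. Let $D,D'$ be the classes of their general members, and let $H_i$ be the class of a fiber of $\lambda_i$. Then
$$D\cdot H_i=D'\cdot H_i=1,\qquad D\cdot D'\ge1,\qquad n_{ij}:=H_i\cdot H_j\ge1\quad(i\ne j).$$
By the Hodge index theorem, every class $X$ satisfies
\begin{equation}\label{eq:hodge}
n_{ij}X^2\le2(X\cdot H_i)(X\cdot H_j),
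\end{equation}
with equality only if $X$ is numerically a combination of $H_i,H_j$.

Let $\{i,j,l\}=\{1,2,3\}$. Call $x\in t_i$ \emph{proper} if $x\notin T_j\cup T_l$, and $t_j+x$ and $t_l+x$ are cocircular for some pair consisting of a generic point of $\Gamma$ and a generic point of $\Gamma'$. Lemma \ref{lem:chain} applies to such a pair.

\subsection{The case $D^2>0$}\label{sec:plane}
By \eqref{eq:hodge}, $D^2\le2$. Equality would give $H_1+H_2\equiv D\equiv H_1+H_3$, contrary to $n_{23}\ge1$. So $D$ is the class of a smooth rational curve with $D^2=1$, and $|D|$ defines a birational morphism to $\P^2$. The $\lambda_i$ become projections from distinct points $q_i$, and $\Gamma$ maps onto a curve $\overline\Gamma$ in the dual plane. Its degree $m$ is at least $2$, since the family has no base point.

The line $q_iq_j$ gives a pin of $T_i,T_j$. The relative position of these bodies identifies the dual plane linearly with the plane of that pin in $\P^3$. There $\det=0$ is the union of the dual lines $q_i^\vee,q_j^\vee$. By \eqref{eq:node}, their intersection point $q_iq_j$ is not on $\overline\Gamma$.

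For $x\in t_i$, let $\ell_x$ be the line through $q_i$ on which $\lambda_i$ is the position of $x$. Then $x\in T_j$ if and only if $q_j\in\ell_x$. If $x\notin T_j\cup T_l$, then $x$ traces $\ell_x$ along both $\Gamma$ and $\Gamma'$, because $(\lambda_i,\lambda_j)$ is birational. So $x$ is proper. In particular, \emph{each $t_i$ contains a proper vertex.}

\begin{claim}\label{claim:pins}
The three pins are vertices, and $q_1,q_2,q_3$ are not collinear.
\end{claim}
\begin{proof}
Let $m_x$ be the multiplicity of $\overline\Gamma$ at $\ell_x$. Suppose that $x\in t_3$ is proper and $m_x\le m-2$. Two members of the family pass through a generic point of $\ell_x$. They give generic points $z',z''\in\Gamma$ for which $f_1=t_1+x$ and $f_2=t_2+x$ are cocircular, on different circles. So the chain has a special piece $R$ that is not cocircular. All bodies are cocircular for $(z',z'')$, so the edges of $R-h_1-h_2$ lie in distinct bodies. We first show that
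\begin{equation}\label{eq:obstruct}
V(R)\not\subseteq V(\A)\quad\text{for every family $\A$ as in Lemma \ref{lem:collapse}.}
\end{equation}
A member sharing two disjoint pairs of vertices with other members cannot collapse, and two members that never collapse are never separated. So it suffices to find two edges of $R-h_1-h_2$ that each share two disjoint pairs with the others. If $R$ is doubled, its graph has minimum degree at least $3$, and any two edges avoiding $x$ will do. In a quadrangulation, a face fails only if it meets $h_1$ and $h_2$ along adjacent sides. At most two faces do so, and there are at least four to choose from.

Suppose the pin of $T_1,T_2$ is virtual, and let $\A$ be its family. By Lemma \ref{lem:collapse}(4), $\overline\Gamma$ meets $q_1^\vee$ in at least three points, so $m\ge3$. If $t_3$ has two proper vertices, one has $m_x\le m-2$ by B\'ezout. Otherwise $t_3$ contains a vertex of $T_1$ and a vertex of $T_2$, with distinct lines $q_1q_3$ and $q_2q_3$. These are not points of $\overline\Gamma$, so by Lemma \ref{lem:collapse}(4) neither vertex lies in a second member of $\A$. Their positions can thus be varied freely without changing the relative motion of $T_1,T_2$. Hence the line $q_3^\vee$ joining these two points misses the singularities of $\overline\Gamma$, and the remaining vertex $x$ has $m_x\le1$. In both cases we obtain $z',z''$ and $R$ as above.

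Let $\tilde z$ agree with $z''$ on $V(R)$ and with a M\"obius image of $z'$ on each $A_i$. By Lemmas \ref{lem:chain}(1) and \ref{lem:curve}, it lies on $\Gamma^\circ$. The relative positions of $t_1,t_2$ in $\tilde z$ and $z'$ are distinct, since $h_1,h_2$ lie on different circles. They agree at the virtual pin and at the position of each vertex of $h_1\cap h_2$. Hence $h_1\cap h_2=\{x\}$. So $R$ is a quadrangulation in which $x$ has degree at least $4$.

The set $U=V(\A)\cap V(C^\circ)$ contains $t_1\cup t_2$. It has slack one in $N^\circ$, by submodularity and because replacing a side by its separator does not increase slack. If $x\in U$, then $N^\circ[U]+f_1+f_2$ is dependent, so $U=V(C^\circ)$, contrary to \eqref{eq:obstruct}. If $x\notin U$, the sets $U\cap A_i$ are disjoint, and each contains at most $|U\cap A_i|-3$ edges. Put $r=|U\setminus(A_1\cup A_2)|$. The faces of $R$ inside $U$, together with $h_1,h_2$, then number at least $r+4$ and cover at most $r+7$ vertices. They form a tight set omitting at least two faces at $x$, contrary to Lemma \ref{lem:comb}(2). So no pin is virtual.

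Now suppose the $q_i$ are collinear. The pins are then a single vertex $o$. Send $o$ to $\infty$ in each frame and take $q_1q_2$ as the line at infinity. The $\lambda_i$ become affine functions on a plane, so we are in situation (B). By \eqref{eq:min}, $V(\A)=V-v$. So \eqref{eq:obstruct} gives $m_x=m-1$ for every proper $x$. Each $t_i$ has at least two proper vertices, and hence $m=2$.

We obtain three pairs of points $\ell_x$ on the conic $\overline\Gamma$, cut out by the concurrent lines $q_i^\vee$. These pairs are orbits of an involution. Intersecting with the line of $z$ maps the conic isomorphically to that line, and takes $\ell_x$ to $z_x$. So three disjoint pairs of points of $z$ are in involution, contrary to genericity.
\end{proof}

\begin{claim}\label{claim:sphere}
If $C$ is indecomposable, it is a quadrangulation.
\end{claim}
\begin{proof}
Take the $q_i$ as coordinate points, with coordinates $X_1,X_2,X_3$. Up to a factor in $k$, the ratio $X_2/X_3$ is a cross-ratio of $v$, the two pins in $T_1$, and a third vertex of $T_1$. The same holds cyclically. In the product of these three cross-ratios $z_v$ cancels, leaving a unit that is constant on $\Gamma$.

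Let $U_1,\dots,U_r$ be the sets $T_i+v$ and the other bodies with at least four vertices. By Lemma \ref{lem:curve}, there are units on the $M_{0,U_j}$, not all constant, with product $1$. Since $C$ is a circuit, the cotangent spaces of the $M_{0,U_j}$ satisfy exactly one linear relation, and it involves all of them. So none of the units is constant.

Up to a scalar, the $j$th unit is $\prod(z_x-z_y)^{s_{xy}}$, where the weights $s_{xy}$ sum to zero at each vertex. Let $G_j$ be the graph on which the weights are nonzero, and let $G=\bigcup G_j$. Write $\mathsf v,\mathsf e,\mathsf b$ for the numbers of vertices, edges and bipartite components. Every edge of $G$ lies in at least two of the $G_j$.

The shapes of the vertex sets of the $G_j$ also satisfy exactly one relation, involving all of them. So \eqref{eq:JK} gives $\sum(\mathsf v(G_j)-3)=\mathsf v(G)-2$. Compare this with $\sum(|U_j|-3)=n-2$: a vertex of $U_j$ outside $G_j$ lies in no other $U_i$.

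The complex edge weightings of a graph with zero vertex sums form a space $\mathcal W$ of dimension $\mathsf e-\mathsf v+\mathsf b$. Taking logarithmic differentials, two nonzero elements of the kernel of $\bigoplus\mathcal W(G_j)\to\mathcal W(G)$ give proportional relations. Their ratio is a function on every $M_{0,U_j}$, hence constant. So the kernel has dimension one. It follows that $G$ is connected, and a dimension count gives
$$\sum_j\Bigl(\tfrac12\mathsf e(G_j)-3+\mathsf b(G_j)\Bigr)\le\mathsf b(G)-1\le0.$$
A graph with a nowhere-zero weighting in $\mathcal W$ has at least four edges. If $\mathsf b=0$ it has at least six, since on four vertices opposite edges have equal weights. So each summand is nonnegative, and equality holds throughout.

Thus $G$ is bipartite, each $G_j$ is a $4$-cycle, and each edge of $G$ lies in exactly two of them. Glue squares along these edges. We get a closed surface, which is connected because the kernel has dimension one. It has at least $\mathsf v(G)=r+2$ vertices, so its Euler characteristic is at least $2$. Hence it is a sphere with graph $G$. As $C$ has no separation, each $U_j$ is a face.
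\end{proof}

\subsection{The case $D^2=0$}\label{sec:pencils}
Now both families are pencils, and the curves of $z$ and $w$ are independent generic members. Projecting to two coordinates gives $D\cdot D'\le2$. If $D\cdot D'=2$, then \eqref{eq:hodge} for $D+D'$ shows that all $n_{ij}\le2$, and that $n_{12}=2$ forces $n_{13}=n_{23}=1$.

If $D\cdot D'=1$, the pencils give birational coordinates $(y,s)\in\P^1\times\P^1$ on $\Sigma$, with $s$ constant on the curves of $\Gamma$. Each $\lambda_i$ is then given by a line $\LL_i$ in the space $\P^3$ of $(1,1)$-curves, so again $n_{ij}\le2$. If some $n_{ij}=2$, the three lines are not coplanar, since otherwise $(\lambda_1,\lambda_2,\lambda_3)$ would factor through a map of degree two.

A vertex $x\in t_i$ traces sections $Z_x,Z_x'$ of the two pencils, which are components of one fiber of $\lambda_i$. Call $x$ \emph{good} if $Z_x=Z_x'$, and \emph{bad} otherwise. We have $Z_x\cdot H_j=Z_x'\cdot H_j$, and this is zero if and only if $x\in T_j$. Therefore:
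\begin{itemize}
\item If $x$ is bad and $n_{ij}=1$, then $x\in T_j$.
\item If $x$ is good but not proper, then $x\in T_j$ for some $j\ne i$. The images of both pencils under $(\lambda_i,\lambda_j)$ then have a common base point, so $D\cdot D'=1$.
\end{itemize}

Our first goal is the following statement.
\begin{enumerate}
\item[(H)] After renumbering, there is a reflected hexagon with pairs $\{v,v'\}$, $\{a_1,b_1\}$, $\{a_2,b_2\}$, such that $\{v',a_i,b_i\}\subseteq T_i$ and $\{a_1,b_1,a_2,b_2\}$ is rigid in $N$.
\end{enumerate}

\begin{claim}\label{claim:proper}
If $x\in t_3$ is proper and (H) fails, then $\Gamma$ and $\Gamma'$ have the same image in $\Mbar_{0,t_1\cup t_2+x}$. In particular, $n_{12}=2$.
\end{claim}
\begin{proof}
Consider the chain for $f_i=t_i+x$, and the pair given by properness. If no piece is reflected, Lemma \ref{lem:chain} shows that every body of $N^\circ$ is cocircular. Then $\Gamma$ and $\Gamma'$ map to the same curve $\Gamma^\circ$. Members of the two pencils thus have equal images under $(\lambda_1,\lambda_2)$, so $n_{12}\ne1$.

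Suppose a piece $R$ is reflected; we prove (H). Write $h_i=\{x,v',a_i,b_i\}$, where $\{x,v'\}$ and $\{a_i,b_i\}$ are orbits. The parts of $N^\circ$ in $A_1,R,A_2$ are mechanisms, with curves $\Gamma_1,\Gamma_R,\Gamma_2$. By Lemma \ref{lem:chain}(1), $\Gamma^\circ$ is birational to their fiber product over $\lambda_{h_1}$ and $\lambda_{h_2}$. By Lemma \ref{lem:chain}(3), it is dominated by the pencil. So on $\Gamma^\circ$ the functions $\lambda_{f_i}$ have degree at most $2$, and at most $2n_{12}\le4$ points separate $t_1$ from $t_2$.

The pairs $\{x,a_i\}$ and $\{v',b_i\}$ are horizontal for $\Gamma_R$ and give the same degenerate value of $\lambda_{h_i}$. So do $\{x,b_i\}$ and $\{v',a_i\}$. Thus each $\lambda_{h_i}$ has degree at least $2$ on $\Gamma_R$. By the degree bound, each $\lambda_{h_i}$ has degree one on $\Gamma_i$.

A point of $\Gamma^\circ$ with $\lambda_{h_i}\ne0,1,\infty$ cannot induce a degenerate configuration on both sides of $h_i$. Otherwise this value would be algebraic over the edges of each side, hence in $\C$, although the point is generic in its boundary divisor.

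In particular, at the points over $\{x,a_1\}$ and $\{v',b_1\}$, the triple $t_2$ lies with the remaining vertices of $R$. These two points have the same image in $\Gamma_1$, so exactly one of them separates $t_1$ from $t_2$. The other three cases are alike. This accounts for all four separating points.

It follows that $t_1$ is separated from a triple of $h_1$ only at the three points of $\Gamma_1$ where $\lambda_{h_1}$ degenerates. At each of them it is separated from two of the four triples, for a total of six. The count for each triple is even, being the degree of a determinant. So one count is zero, and that triple lies in $T_1$. As $x\notin T_1$, we get $\{v',a_1,b_1\}\subseteq T_1$. Likewise $\{v',a_2,b_2\}\subseteq T_2$. The set $\{a_1,b_1,a_2,b_2\}$ is rigid, since a split $a_1b_1|a_2b_2$ would be a fifth separating point.

This set is cocircular because $R$ is reflected, and $t_i\cup\{v',a_i,b_i\}$ is cocircular by Lemma \ref{lem:two}. Being rigid, these sets are also cocircular for $(z,w)$. So the hexagon in (H) lies in $E(z,w)$. It is not cocircular, since the curves of $z$ and $w$ are independent. Hence it is reflected.
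\end{proof}

When $D\cdot D'=1$, let $\ell_x\in\LL_i$ be the fiber over the position of $x\in t_i$. It is singular exactly when $x$ is bad, so each $t_i$ has at most two bad vertices. If $x$ is good and lies in $T_j$, then $\ell_x\in\LL_j$.

\begin{claim}\label{claim:H}
Statement (H) holds.
\end{claim}
\begin{proof}
Suppose it fails.

\emph{Step 1: $D\cdot D'=1$.} Otherwise, say $n_{13}=n_{23}=1$. A vertex of $t_1\setminus T_3$ is good, hence proper. Claim \ref{claim:proper} then gives $n_{23}=2$.

\emph{Step 2: each $t_i$ has a bad vertex.} Suppose $x\in t_3$ is proper. By Claim \ref{claim:proper}, the deck involution $\rho$ of $(\lambda_1,\lambda_2)$ exchanges the two pencils and preserves $\ell_x$. It also preserves every member of $\LL_1$ and $\LL_2$. If all three vertices of $t_3$ were good, at least one would be proper, and $\rho$ would preserve three members of $\LL_3$. Then $\rho$ would preserve all the $\lambda_i$, which is absurd.

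\emph{Step 3: all $n_{ij}=2$.} Suppose $n_{12}=1$. The images of the pencils under $(\lambda_1,\lambda_2)$ are pencils of $(1,1)$-curves with exactly one common base point. By \eqref{eq:node}, each has one further base point, and these two points are distinct. A bad vertex of $t_1$ lies in $T_2$ and gives a different base point for each pencil. So the two further points have the same first coordinate. A bad vertex of $t_2$ shows that they have the same second coordinate, a contradiction.

Write $\lambda_i=M_i(s)\cdot y$, where $M_i$ is a matrix of linear forms. The relative position $M_j\operatorname{adj}(M_i)$ has degree $n_{ij}=2$, so its entries have no common factor. By \eqref{eq:node}, $\det M_i\det M_j$ has simple zeros. Thus each $\LL_i$ has two base points, and the six base points have distinct $s$-coordinates. By symmetry they have distinct $y$-coordinates.

Bad vertices have constant $y$ along $\Gamma$ and constant $s$ along $\Gamma'$. There are at least three distinct ones, so they lie in a body $U_0$. We use $y$ and $s$ as frames of $U_0$ for $z$ and $w$. If $\LL_i$ has base points $(y_0,s_0)$ and $(y_1,s_1)$, a bad vertex $a\in t_i$ has
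\begin{equation}\label{eq:bad}
(z_a,w_a)=(y_0,s_1)\quad\text{or}\quad(y_1,s_0).
\end{equation}
Suppose $t_i=\{v',a_i,b_i\}$ for $i=1,2$, with $a_i,b_i$ bad. Choose coordinates in which $\ell_{v'}$ is the diagonal. Then $w_v=z_{v'}$, $w_{v'}=z_v$, and \eqref{eq:bad} gives (H). So this configuration is excluded.

\emph{Step 4: no vertex is proper.} Let $x\in t_3$ be proper, and choose coordinates with $\rho(y,s)=(s,y)$. The $\rho$-invariant $(1,1)$-curves are the diagonal and the plane of symmetric curves. This plane contains $\LL_1$ and $\LL_2$.

Suppose $\ell_x$ is the diagonal, and let $a\in t_1$ be bad. By symmetry of $\ell_a$ we have $w_a=z_a$. Over $s=w_a$, the curve $\Gamma$ has a point where a node at some $y\ne z_a$ separates $U_0$ from $T_1$. At this point also $z_x=z_a$, giving a second node. This is impossible.

So $\ell_x$ is the unique point of $\LL_3$ in the symmetric plane, and $\LL_3$ meets neither $\LL_1$ nor $\LL_2$. A proper vertex of $t_1$ would make $\LL_2,\LL_3$ coplanar, so there is none, and likewise for $t_2$. Hence $t_1$ and $t_2$ each have a single good vertex, with fiber $\LL_1\cap\LL_2$. This is the excluded configuration.

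\emph{Step 5.} By Step 4 each line meets another. If they were concurrent, we would again have the excluded configuration. So we may assume that $\LL_1,\LL_2$ are disjoint and both meet $\LL_3$. Then $t_i=\{x_i,a_i,b_i\}$ for $i=1,2$, with $a_i,b_i$ bad and $x_1\ne x_2$ in $T_3$.

Let $a_3\in t_3$ be bad. Choose coordinates in which $\LL_3$ has base points $(0,0)$ and $(\infty,\infty)$, with $w_{a_3}=0$, and in which $\ell_{x_1},\ell_{x_2}$ are $y=s$ and $y=\mu s$. By \eqref{eq:bad},
$$(w_{a_1},w_{b_1},w_{a_3},w_{a_2})=(z_{b_1},z_{a_1},0,z_{b_2}/\mu).$$
The cross-ratio of the left side is algebraic over $[z_{U_0}]$. So $\mu$ is algebraic over the shape of $U_0$ together with the point $y=0$. This point is a pin of $U_0,T_3$, and $\mu$ is its cross-ratio with $a_3,x_1,x_2\in T_3$. If the pin is a vertex, this contradicts genericity of $z$. If it is virtual, this contradicts Lemma \ref{lem:collapse}(3).
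\end{proof}

\begin{claim}\label{claim:twin}
There are a body $U_0$ and a reflected set with four pairs $\{v,v'\}$, $\{a_1,b_1\}$, $\{a_2,b_2\}$, $\{a_3,b_3\}$, such that $v'\in T_i$ and $a_i,b_i\in T_i\cap U_0$ for all $i$.
\end{claim}
\begin{proof}
Let $U_0$ be the body containing the vertices $a_i,b_i$ of (H). Use a frame of $U_0$ for $z$, and normalize $w$ so that $w=z\circ\sigma$ on the hexagon. Then $s=z_{v'}$ and $y=w_{v'}=z_v$ are functions on the two pencils, and $(y,s)\mapsto(\lambda_1,\lambda_2)$ has degree two. Since $n_{12}\le2$, they are birational coordinates as above. Both $\LL_1$ and $\LL_2$ contain the diagonal. The three lines are not coplanar, so $t_3$ has at most one good vertex that is not proper. Thus $t_3$ has a proper vertex or two bad ones. We first prove:
\begin{enumerate}
\item[$(*)$] If $t_3$ has a proper vertex, $u\in U_0$, and $(z_u,z_u)$ is a base point of $\LL_3$, then $w_u=z_{u'}$ for some $u'\in U_0-u$.
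\end{enumerate}
Let $x$ be proper, and take the pair given by a generic point of $\ell_x$. For this pair, $f_i=\{x,v',a_i,b_i\}$, $i=1,2$, and $\{a_1,b_1,a_2,b_2\}$ form a reflected hexagon. Adjoining the last set to $C^\circ$ makes it indecomposable, so $V(C^\circ)$ is reflected. The curve $\ell_x$ is the graph of the M\"obius transformation taking $z_{v'}$ to $z_x$ along $\Gamma^\circ$. It is not the identity and it fixes $z_u$. So $z_u$ is algebraic over the shape of $V(C^\circ)$, and $u\in V(C^\circ)$. The partner $u'$ of $u$ has constant position $w_u$, so $u'\in U_0$. This proves $(*)$.

By \eqref{eq:node}, $\LL_3$ has two base points $(y_j,s_j)$, with $y_0\ne y_1$ and $s_0\ne s_1$. The $y_j$ are the pins of $U_0,T_3$ along $\Gamma$, and the $s_j$ are their pins along $\Gamma'$. Over $s=s_j$, a node at $y_j$ separates $U_0$ from $T_3$. If $s_j\ne y_j$, then $v'$ is on the side of $U_0$, at position $s_j$.

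Suppose $y_1$ is virtual, with family $\A$. By Lemma \ref{lem:collapse}, $U_0$ collapses over $s_0$, say with side $U_0-u$, so $y_0=z_u$. If $v'$ were on that side, it would lie outside $V(\A)$, and its position $s_0$ would be transcendental over the shapes of $\A$. But $s_0$ is a pin along $\Gamma'$, so it is algebraic over them. Hence $(z_u,z_u)$ is a base point. By symmetry, so is $(w_u,w_u)$. At most one vertex of $t_3$ is bad, since bad vertices are pins. So $(*)$ gives $y_1=z_{u'}$, a contradiction.

Thus the pins are vertices $a_3,b_3$, and $\{s_0,s_1\}=\{w_{a_3},w_{b_3}\}$ is algebraic over $[z_{U_0}]$. The same genericity argument gives $s_j=y_j$. So $\LL_3$ contains the diagonal, and $v'\in T_3$. Finally $w_{a_3}=z_{b_3}$ and $w_{b_3}=z_{a_3}$, by $(*)$ or by \eqref{eq:bad}. The three pairs $\{a_i,b_i\}$ are distinct because the $T_i$ are.
\end{proof}

\subsection{Proof for circuits}\label{sec:circuits}
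Let $C\subseteq E(z,w)$ be a circuit on $V$, with $|V|=n$. Since $\sum_x(4-\deg x)=8$, some vertex $v$ has degree $2$ or $3$. Let $N$ be obtained by deleting $v$ and its edges. For any such $v$, one of the following holds.
\begin{enumerate}
\item[(i)] \emph{The edges at $v$ have cocircular union $Y$.} By Lemma \ref{lem:two}, this includes the case of degree $2$. In the linear relation among the $d\lambda_e$, $e\in C$, the contribution of $N$ involves only vertices of $Y-v$. So every edge of $N$ either lies in $Y-v$, or lies in a circuit of $E'=N\cup\binom{Y-v}4$ that meets $\binom{Y-v}4$.
\item[(ii)] \emph{We are in Section \ref{sec:plane}.} Proper vertices $x_1\in t_1$ and $x_2\in t_2$ give two circuits avoiding $v$. Their vertex sets have slack one in $N$ and share the nonrigid set $t_3+x_1$. By submodularity and \eqref{eq:min}, every edge of $N$ lies in one of these circuits.
\item[(iii)] \emph{Claim \ref{claim:twin} holds.} Counting slack and using \eqref{eq:min}, the edges of $C$ are partitioned among $U_0$ and the sets $T_i+v$. Moreover, $T_i+v$ meets the other parts exactly in $\{v,v',a_i,b_i\}$. So $C[T_i+v]$ is this $4$-set or forms a circuit with it. Let $E'$ consist of $C[U_0]$ and the hexagon on the pairs $\{a_i,b_i\}$. As in (i), each edge of $E'$ is in the hexagon or in a circuit of $E'$ meeting it.
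\end{enumerate}

\begin{proof}[Proof of (a) for $C$]
Let $h$ be a separator, and suppose we can choose $v\notin h$. Let $F$ be the side not containing $v$; it is tight. In each of (i)--(iii), an edge of $F$ lies in a circuit on fewer vertices whose edges outside $F$ avoid $V(F)\setminus h$. The edges of this circuit are cocircular for a pair with the same shapes on $h$ as $(z,w)$. By Lemma \ref{lem:comb}, $h$ is an edge or a separator of it. So $h$ is cocircular by induction.

Otherwise every $x\in h$ has degree $2$, with one edge on each side $V_1,V_2$. These two edges lie on one circle $g_x$. Each side is tight, so its four edges meeting $h$ are distinct, and the remaining edges make $V_i\setminus h$ rigid. Take the coordinates of $z$ algebraically independent. For $x,x'\in h$, the transformation $g_x^{-1}g_{x'}$ is algebraic over the coordinates of each $V_i\setminus h$, so it lies in $\PGL(2,\C)$. If it were not the identity, it would have a fixed point in $\P^1(\C)$ whose position in a frame of $V_1\setminus h$ is algebraic over the shape of that set. This contradicts independence. So the $g_x$ coincide.
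\end{proof}

\begin{proof}[Proof of (b) for $C$]
Case (ii) is Claim \ref{claim:sphere}. In case (i) we may assume $Y\ne V$. Then $|Y-v|\ge5$, since $Y-v$ is not a separator. So $E'$ is connected, and any separation of $E'$ would extend to $C$. By induction $V-v$ is cocircular, and hence so is $V$.

In case (iii), each $T_i+v$ is an edge, so $V=U_0+v+v'$. We may assume $|U_0|>6$. Every matroid component of $E'$ contains an edge of the hexagon, and a component containing two contains the third. If there were three components, their ranks would sum to $|U_0|-3$. They would then overlap only in the pairs $\{a_i,b_i\}$, giving a separation of $C$. So $E'$ is connected. A separation of $E'$ has the whole hexagon on one side, and so would extend to $C$. By induction $U_0$ is reflected, and hence so is $V$.
\end{proof}

\subsection{Proof for connected hypergraphs}
Part (a) follows by taking a circuit through edges on both sides of the separation. For (b), let $V=V(E)$. It suffices to treat $E=E(z,w)[V]$, and we may assume that $V$ is not cocircular. Take a circuit through two edges on different circles, and cut it along separators. Some resulting indecomposable circuit $R\subseteq E$ is not cocircular.

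If $V(R)$ is reflected, let $U\subseteq V$ be a maximal reflected set containing it. Otherwise $R$ is a quadrangulation, and we put $U=V(R)$. In the second case $E[U]=R$. Indeed, for another edge $f\subseteq U$ and a face $h$, Lemma \ref{lem:comb} shows that $R-h+f$ is an indecomposable circuit, hence a quadrangulation. Each neighbor of $h$ retains three sides, which determine the fourth. So $f$ contains all sides of $h$, a contradiction.

It remains to show that $U=V$. Let $Q_U$ be the span of the differentials of cross-ratios in $U$. A \emph{relative circuit} is a minimal set $F\subseteq E\setminus E[U]$ whose differentials are dependent modulo $Q_U$. Its relation has a value $\theta_F\in Q_U$, defined up to scaling.

\begin{claim}\label{claim:attach}
If $\theta_F\ne0$, then $h(F):=V(F)\cap U$ is an edge of $E$. Hence $\theta_F$ is a multiple of $d\lambda_{h(F)}$.
\end{claim}
\begin{proof}
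There is a circuit $C=F\sqcup F'$ with $F'\subseteq E[U]$. Since $|F|\le|V(F)\setminus U|+1$, the set $F'$ is tight on $V(C)\cap U$. Take a counterexample with $C$ smallest.

Suppose $C$ has a separator $h$; then $h\in E$. If one side is contained in $F$ or in $F'$, replacing it by $h$ gives a smaller counterexample, unless that side is $F$ and $h(F)=h$. Otherwise $F'$ meets each side in a nonempty proper subset, which stays independent when $h$ is added. As $F'$ is tight, a count shows that these subsets are tight and share exactly three vertices. This is impossible in a doubled hypergraph or in $R$.

So $C$ is indecomposable. The set $F'$ has at least two edges, and they lie on different circles. It is tight and misses a vertex of $C$, so $C$ is not a quadrangulation. Hence $V(C)$ is reflected and $F'$ is doubled. This is impossible if $E[U]=R$. In the other case it makes $U\cup V(C)$ reflected, contrary to maximality.
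\end{proof}

Let $\theta_F\ne0$, and let $F'$ be another relative circuit meeting $F$. The relations modulo $Q_U$ on $F\cup F'$ are spanned by two-dimensional spaces, each consisting of the relations on $F\cup F''$ for a relative circuit $F''$ meeting $F$. Eliminating a common edge shows that such a space contains at least three relative circuits. Any three edges of $E[U]$ are independent, so by Claim \ref{claim:attach} its image in $Q_U$ is the line spanned by $\theta_F$. Thus $\theta_{F'}$ is a multiple of $\theta_F$. Moreover, each edge of $F\cup F''$ lies in two of these circuits, and at most one has value zero. So every edge of $F'$ lies in a relative circuit with nonzero value attached at $h(F)$.

For $h\in E[U]$, let $E_h$ be the union of the relative circuits with $\theta_F\ne0$ and $h(F)=h$. We have shown that the $E_h$ are disjoint, and that each is a union of components of the matroid modulo $Q_U$. They cover $E\setminus E[U]$, since a component on which all values vanish would be a component of $E$.

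The rank of $E_h$ modulo $Q_U$ is $|V(E_h)\setminus U|$, and these ranks sum to $|V\setminus U|$. So the sets $V(E_h)\setminus U$ partition $V\setminus U$. If one of them were nonempty, $h$ would be a separator of $E$. Hence $U=V$, which proves Theorem \ref{thm:pair}.\qed

\section{Some consequences}\label{sec:consequences}

Let $\T$ be any rigid hypergraph, and let $\T_1,\dots,\T_r$ be the components of its matroid. In each $V(\T_i)$ choose a triple, and take all $4$-subsets of $V(\T_i)$ containing it. Together these form a hypergraph $\T_0$ with $n-3$ edges. Next, cut each $\T_i$ with at least two edges along separators, until all pieces are indecomposable.

\begin{cor}\label{cor:formula}
Suppose that $a$ of the pieces are doubled, and that $\mathcal Q_1,\dots,\mathcal Q_b$ are the pieces that are quadrangulations. Choose a face $f_j\in\mathcal Q_j$ for each $j$. Then
$$d_\T=2^a\,d_{\T_0}\prod_{j=1}^bd_{\mathcal Q_j-f_j}.$$
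In particular, $d_\T=1$ if and only if $a=b=0$ and $d_{\T_0}=1$.
\end{cor}
\begin{proof}
The map $\CR_\T$ factors through $M_{0,V}\to\prod_iM_{0,V(\T_i)}$, which is dominant of degree $d_{\T_0}$. So $d_\T=d_{\T_0}\prod_id_{\T_i}$. Now apply Theorem \ref{thm:main}.
\end{proof}

The degrees on the right are ordinary cross-ratio degrees. We give no closed formula for them, but they can be computed by Goldner's recursion and bounded by Silversmith's matching numbers. Theorem \ref{thm:main} also describes the solutions of these ordinary problems.

\begin{cor}\label{cor:primitive}
Let $\T$ be tight, with no tight subsets other than itself and its single edges. Let $e\notin\T$ be a $4$-subset of $V(\T)$. On a general fiber of $\CR_\T$, the cross-ratio $\lambda_e$ takes one value if $\T+e$ is a quadrangulation, $d_\T/2$ values if $\T+e$ is doubled, and $d_\T$ values otherwise.
\end{cor}
\begin{proof}
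By Lemma \ref{lem:comb}(1), $\T+e$ is an indecomposable circuit. The number of values is $d_\T/d_{\T+e}$.
\end{proof}

\begin{question}
If $\T$ is as in Corollary \ref{cor:primitive} and is not doubled, is the monodromy group of $\CR_\T$ the full symmetric group?
\end{question}

\end{document}
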